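\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H^+}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{Spectral stability of small shock profiles for hyperbolically regularized
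conservation laws: arbitrary flux and several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study shock profiles of conservation laws regularized by a dissipative second-order
hyperbolic operator. In one space dimension we prove that every sufficiently small Lax
profile belonging to a simple characteristic speed is spectrally stable. Genuine
nonlinearity may fail to any order, the other speeds may cross, and the regularization
may be quasilinear and non-symmetric. This extends the theorem of \cite{B24}. Examples
show that neither simplicity nor smallness can be omitted. In several space dimensions
we verify the uniform Evans function condition for small, extreme, genuinely nonlinear
shocks under M\'etivier's convexity condition. For these shocks this answers a question
raised in \cite{SZ25}.
\end{abstract}

\section{Introduction}

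Let $n,d\ge1$, $v^*\in\RR^n$ and $x_0=t$. We consider the system
\begin{equation}\label{sys}
\sum_{\alpha=0}^d f^\alpha(v)_{x_\alpha}
=\sum_{\alpha,\beta=0}^d\big(B^{\alpha\beta}(v)v_{x_\beta}\big)_{x_\alpha}
\qquad(v\in\RR^n)
\end{equation}
with smooth real coefficients. Put $G=Df^0$, $A=-B^{00}$ and, summing over $j,k\ge1$,
\begin{gather*}
F(\xi)=\sum\xi_jDf^j,\qquad \cC(\xi)=\sum\xi_j(B^{0j}+B^{j0}),\qquad
B(\xi)=\sum\xi_j\xi_kB^{jk},\\
B_\mu(\xi)=B(\xi)-\mu\cC(\xi)-\mu^2A,\\
\cP(\lambda,\xi)=\lambda G+iF(\xi)+\lambda^2A-i\lambda\cC(\xi)+B(\xi).
\end{gather*}
For unit vectors $\hat\xi\in\RR^d$ let
\[
\cM=-\begin{pmatrix}A^{-1}\cC(\hat\xi)&A^{-1}B(\hat\xi)\\ I&0\end{pmatrix},\qquad
\cL=\begin{pmatrix}A^{-1}G&A^{-1}F(\hat\xi)\\0&0\end{pmatrix}.
\]
For $\xi=|\xi|\hat\xi$ and $U=(\lambda p,i|\xi|p)$ one has
\begin{equation}\label{first}
(\lambda+i|\xi|\cM+\cL)U=(A^{-1}\cP p,0).
\end{equation}
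We write $\HH=\{\RE\lambda\ge0\}$, and $\RE X=(X+X^*)/2$ for matrices. Our assumptions
are as follows.
\begin{itemize}
\item[H1] There is a smooth matrix $\Sigma(v,\hat\xi)$, for $v$ near $v^*$, such that
$\Sigma G$ is Hermitian positive definite and $\Sigma F(\hat\xi)$ is Hermitian. At $v^*$,
$\RE r^*\Sigma B_\mu(\hat\xi)r>0$ whenever $F(\hat\xi)r=\mu Gr$, $r\ne0$.
\item[H2] $A(v^*)$ is invertible, and there is a smooth Hermitian $\cS(v,\hat\xi)>0$ with
$\cS\cM$ Hermitian. At $v^*$, $\RE U^*\cS\cL U>0$ for all eigenvectors $U$ of $\cM$.
\item[H3] At $v^*$, $\det\cP(\lambda,\xi)\ne0$ for
$(\lambda,\xi)\in(\HH\times\RR^d)\setminus\{0\}$.
\item[H4] At $v^*$, $\mu^*$ is a simple eigenvalue of $F(e_1)$ with respect to $G$, and
$\det B_{\mu^*}(e_1)\ne0$.
\end{itemize}
Let $\mu(v,\xi)$ be the smooth continuation of $\mu^*$, called the principal speed, and
let $r$ be its eigenvector. Only for $d\ge2$ do we also assume:
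\begin{itemize}
\item[H5] $\mu^*$ is the smallest of the eigenvalues in H4, $D_v\mu\,r\ne0$ at
$(v^*,e_1)$, and $\eta\mapsto\mu(v^*,(1,\eta))$ has a negative definite Hessian at
$\eta=0$.
\end{itemize}

Let us comment on these assumptions. Up to notation, H1--H3 are the hyperbolicity and
dissipativity conditions of \cite{FS21,S24,SZ25}. They were designed for causal models of
viscous relativistic fluids such as those of \cite{FT14,BDN18}. The determinant condition
in H4 makes the profile equation regular. H5 is the setting of \cite{M90,FS10}; the
largest speed is covered by reflecting $x_1$.

B\"arlin \cite{B24} treats the one-dimensional model
\begin{equation}\label{model}
g(v)_t+f(v)_x=B(v_{xx}-v_{tt}),\qquad B\text{ constant},
\end{equation}
under four assumptions: (A1) $B,Df,Dg$ are symmetric and $B,Dg(v^*)>0$; (A2) all speeds
at $v^*$ are simple; (A3) the principal speed is genuinely nonlinear; (A4)
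$Dg\pm Df>0$ at $v^*$.

\begin{lem}\label{lmodel}
For \eqref{model}, A1 and A4 imply H1--H3, and H4 for each simple speed.
\end{lem}
\begin{proof}
Take $\Sigma=I$ and $\cS=\diag(B,B)$. By A4 all speeds satisfy $|\mu|<1$, so
$B_\mu=(1-\mu^2)B>0$. The eigenvectors of $\cM$ are $U=(r,\pm r)$, and
$U^*\cS\cL U=r^*(G\pm F)r>0$. If $\cP p=0$ and $p^*Bp=1$, then
$\lambda^2+\xi^2+c_0\lambda+ic_1\xi=0$ with real $c_0>|c_1|$. For $\lambda\in\HH$ the
imaginary part gives $|\IM\lambda|\le|c_1\xi|/c_0$, and the real part then forces
$\lambda=\xi=0$.
\end{proof}

For $s$ near $\mu^*$ we pass to the frame $x=x_1-st$. The new system again has the form
\eqref{sys}, with coefficients smooth in $\omega=(v,s)$. The speeds are shifted by
$-s\hat\xi_1$, the matrices $B_\mu$ are relabelled accordingly, and $\cM-s\hat\xi_1$ and
$\cL$ are conjugated by $U\mapsto(U_1+s\hat\xi_1U_2,U_2)$. Our assumptions therefore
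persist with $\omega$ and $\omega^*=(v^*,\mu^*)$ in place of $v$ and $v^*$, and the
principal speed now vanishes at $\omega^*$. Nothing else about the frame is used. For
\eqref{model} one may equally take the Lorentz boost of \cite{B24}, which preserves A1
and A4. From now on we work in the moving frame and abbreviate $f=f^1$, $F=F(e_1)$,
$B=B^{11}$, $\cC=\cC(e_1)$.

\begin{defi}
A \emph{profile} is a non-constant solution of
\[
B(\phi)\phi'=f(\phi)-f(v^-),\qquad\phi(\pm\infty)=v^\pm .
\]
It is \emph{$\eps$-small} if $\omega(x)=(\phi(x),s)$ satisfies
$|\omega(x)-\omega^*|\le\eps$ for all $x$. It is a \emph{Lax profile} if the principal
speed is positive at $\omega^-=(v^-,s)$ and negative at $\omega^+=(v^+,s)$.
\end{defi}

Let $\zeta=(\lambda,\eta)\in\CC\times\RR^{d-1}$, $\zeta_0=\lambda$ and $\zeta_j=i\eta_j$
for $j\ge2$. A perturbation $p(x)\exp(\sum_{\alpha\neq1}\zeta_\alpha x_\alpha)$ has the
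linearized fluxes
\[
\Psi^\alpha=Df^\alpha p-(DB^{\alpha1}p)\phi'-B^{\alpha1}p'
-\sum_{\beta\ne1}\zeta_\beta B^{\alpha\beta}p .
\]
The eigenvalue problem is $q=-\Psi^1$, $q'=\sum_{\alpha\ne1}\zeta_\alpha\Psi^\alpha$. We
write it for $Y=(p,q)$ as
\begin{equation}\label{ev}
Y'=\big(\bA(\zeta,\omega(x))+\mathbb E(\zeta,x)\big)Y,
\end{equation}
where $\mathbb E$ collects the terms containing $\phi'$. For bounded $\zeta$ we have
$\mathbb E=O(|\phi'|)$, and the $q$-rows of $\mathbb E$ are $O(|\zeta||\phi'|)$. Also
$\bA(0,\omega)(p,q)=(B^{-1}(Fp+q),0)$.

The known Evans function proofs of stability for small profiles compare \eqref{ev} with
the eigenvalue problem of a scalar normal form. This is Burgers' equation in \cite{FS02}
and \cite{PZ04}, for viscous and relaxation systems, and in \cite{B24} for \eqref{model}.
For identity viscosity, non-convex modes are treated in \cite{F00} by energy estimates,
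and a cubic normal form is used in \cite{FSW14}. We use no normal form in one dimension.
The principal mode is controlled by an invariant region for a Riccati equation, valid for
any shape of the profile. The remaining couplings are small in $L^1$, so a
Levinson-type argument \cite{C78} applies. That small total variation can take the place
of genuine nonlinearity is familiar, for identity viscosity, from \cite{BB05}.

For $d\ge2$, Sroczinski and Zumbrun \cite{SZ25} deduce nonlinear stability of small
profiles of \eqref{sys} from an Evans function condition and structural conditions at the
end states. They name the verification of the Evans function condition as an open problem
\cite[Section 1.2]{SZ25}. The closest earlier result is \cite{FS10}, for a parabolic
regularization. We borrow from it the scaling of the transverse frequency with the
$3/2$-power of the amplitude, and from \cite{PZ04} the use of balanced flux variables.

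\section{Domain of consistent splitting and main theorems}

\begin{lem}\label{lsplit}
H3 holds at every $\omega$ near $\omega^*$.
\end{lem}
\begin{proof}
Otherwise $\cP(\lambda_j,\xi_j)p_j=0$ at points $\omega_j\to\omega^*$, with $|p_j|=1$ and
$(\lambda_j,\xi_j)\neq0$. By H3 we may assume that $(\lambda_j,\xi_j)$ tends to $0$ or to
$\infty$. As $G$ and $A$ are invertible, $|\lambda_j|\le C|\xi_j|$ in both cases. In the
first case, along a subsequence, $p_j\to r$ and $\lambda_j/|\xi_j|\to-i\mu$ with
$F(\hat\xi)r=\mu Gr$. Then
\[
0=\RE p_j^*\Sigma\cP p_j\ge|\xi_j|^2\big(\RE r^*\Sigma B_\mu r+o(1)\big),
\]
contrary to H1. In the second case the normalized vectors $U_j$ from \eqref{first}
accumulate at an eigenvector of $\cM$, while $\RE U_j^*\cS\cL U_j\le0$. This contradicts
H2.
\end{proof}

The number $i\xi_1$ is an eigenvalue of $\bA(\zeta,\omega)$ exactly if
$\det\cP(\lambda,(\xi_1,\eta))=0$. Hence, on the connected set
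$\cZ=(\HH\times\RR^{d-1})\setminus\{0\}$ and for $\omega$ near $\omega^*$, the matrix
$\bA$ is hyperbolic with a constant number of unstable eigenvalues. The solutions of
\eqref{ev} that decay at $\pm\infty$ thus define subspaces $\mathcal H^\pm(\zeta)$ of
complementary dimensions at $x=0$, the \emph{Evans bundles}. An \emph{Evans function}
$\cE(\zeta)$ is the determinant of a pair of bases of these spaces.

\begin{defi}
A profile is \emph{spectrally stable} if
\begin{itemize}
\item[E1] $\cE(\zeta)\ne0$ for all $\zeta\in\cZ$;
\item[E2] for orthonormal bases, $|\cE(\zeta)|\ge c|\zeta|$ for small $\zeta\in\cZ$, with
some $c>0$.
\end{itemize}
\end{defi}

For $d=1$ the bundles of a Lax profile extend holomorphically to $\lambda=0$ (Lemma
\ref{lorigin}), and E2 says that $0$ is a simple zero of $\cE$. This is the definition
used in \cite{B24}.

\begin{thm}\label{T1}
Let $d=1$ and assume H1--H4. There is $\eps_0>0$ such that every $\eps_0$-small profile
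satisfies E1, and every $\eps_0$-small Lax profile is spectrally stable.
\end{thm}

In particular, the theorem of \cite{B24} holds without A3, and with A2 required only of
the principal speed. The first assertion includes shocks that are sonic at an end state.

\begin{thm}\label{T2}
Let $d\ge2$ and assume H1--H5. There is $\eps_0>0$ such that every $\eps_0$-small Lax
profile is spectrally stable.
\end{thm}

One might hope that, for \eqref{model}, A1 and A4 alone give stability of small Lax
profiles, or that A1--A4 give stability at all amplitudes. Both statements are false.

\begin{thm}\label{T3}
\textup{(a)} There is a system \eqref{model} with $n=2$ that satisfies A1 and A4 at
$v^*=0$, where $0$ is a double speed, and that has standing Lax profiles converging
uniformly to $0$, each with an eigenvalue $\lambda>0$.

\textup{(b)} There is a system \eqref{model} with $n=3$ and a standing Lax profile with
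an eigenvalue $\lambda>0$, such that A1--A4 hold at every state of a convex neighbourhood
of the profile.
\end{thm}

Some restriction like H5 is needed in Theorem \ref{T2}, since the Lopatinski determinant
of small non-extreme shocks can vanish \cite{FS11}. We do not decide whether genuine
nonlinearity can be dropped for $d\ge2$, and we do not treat nonlinear stability.

\section{Invariant bundles and Riccati flows}

We begin with a form of the compensator construction of \cite{SK85}.

\begin{lem}\label{lcomp}
Let $HN$ be Hermitian for some Hermitian $H>0$, and let $\RE e^*We>0$ for all
eigenvectors $e$ of $N$. Then $\RE(W+iLN)>0$ for some Hermitian $L$.
\end{lem}
\begin{proof}
In an eigenbasis $N=\diag(n_j)$ is real, and the form $\RE(iLN)$ has the entries
$\frac i2L_{jk}(n_k-n_j)$. Choose $L$ to cancel the entries of $\RE W$ with $n_j\ne n_k$.
What remains is block diagonal and positive.
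\end{proof}

\begin{lem}\label{lgraph}
Let $E^c$ and $E^h$ be the spectral subspaces of a matrix $\bB_0$ for its imaginary and
non-imaginary eigenvalues. If $\bB(x)$ is continuous and $\theta=\sup|\bB(x)-\bB_0|$ is
small, there are linear maps $\Phi(x):E^c\to E^h$, $|\Phi|\le C\theta$, whose graph is
invariant under $Y'=\bB Y$ and contains all bounded solutions.

If also $|\bB(x)-\bB^\pm|\le\theta_1e^{\mp\kappa x}$ on $\RR$ with small $\kappa>0$, then
$|\Phi(x)-\Phi^\pm|\le C\theta_1e^{\mp\kappa x}$, where the graph of $\Phi^\pm$ is the
spectral subspace of $\bB^\pm$ near $E^c$. The constants are uniform for $\bB_0$ in a
compact set on which $\dim E^c$ is constant.
\end{lem}
\begin{proof}
Invariance means
$\Phi'=\bB_{hh}\Phi-\Phi\bB_{cc}+\bB_{hc}-\Phi\bB_{ch}\Phi$. The linear part at $\bB_0$
is hyperbolic and so has an exponentially decaying Green's function. The contraction
principle gives a bounded solution $\Phi=O(\theta)$. For any solution $Y$, the function
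$w=Y_h-\Phi Y_c$ solves $w'=(\bB_{hh}-\Phi\bB_{ch})w$. This is a small perturbation of a
hyperbolic constant system and has no bounded solution $w\neq0$. Finally,
$\Phi-\Phi^\pm$ is the bounded solution of a linear equation of the same kind, with
forcing $O(|\bB-\bB^\pm|)$.
\end{proof}

Let $l,r$ be real left and right null vectors of $F(\omega^*)$ with $lGr=1$. As $l$ is a
multiple of $r^*\Sigma$, H1 gives
\[
b^*:=(lBr)^{-1}>0 .
\]
So $0$ is an algebraically simple eigenvalue of $B^{-1}F(\omega^*)$. By H3 with
$\lambda=0$, it is the only imaginary one.

\begin{lem}\label{lprofile}
Let $\phi$ be $\eps$-small, with $\eps$ small. Then
$|\phi^{(k)}|\le C_k|\phi'|\le C_k'\eps$ for $k\ge1$. Every bounded solution of
\eqref{ev} with $\zeta=0$, $q=0$ is a multiple of $(\phi',0)$. Moreover
$\phi'=u_0'(r+O(\eps))$ with a strictly monotone scalar function $u_0$, so that
\[
\int_\RR|\phi'|\,dx\le C|v^+-v^-|\le C'\eps .
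\]
\end{lem}
\begin{proof}
The pointwise bounds follow from the profile equation. For $\zeta=0$, $q=0$ we have
$p'=(B^{-1}F(\omega^*)+O(\eps))p$, and $\phi'$ is a solution. By Lemma \ref{lgraph},
bounded solutions have the form $u(x)(r+O(\eps))$, where $u$ solves a scalar linear
equation and so vanishes nowhere or everywhere.
\end{proof}

The next lemma replaces the scalar normal form. It assumes nothing about the sign or the
monotonicity of $\RE a$.

\begin{lem}\label{lric}
For every $C_0\ge1$ and every sufficiently small $\theta>0$ there is $\delta>0$ with the
following property. Let $\lambda\in\HH$, $0<|\lambda|\le\delta$, and let $a,b,b_0$ be
continuous on $\RR$ with
\[
|a|\le\delta,\quad|\IM a|\le C_0|\lambda|,\quad|b-b_0|\le C_0|\lambda|,\quad
C_0^{-1}\le b_0\le C_0 .
\]
Then $m'=-m^2+am+\lambda b$ has solutions $m_\pm$ on $\RR$ such that $\pm\RE m_\pm\ge0$,
and $\rho=m_+-m_-$ satisfies
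\[
|\lambda|\le|\rho|\le3\theta,\qquad|m_\pm|\le5|\rho|,\qquad|\rho'|\le5\theta|\rho| .
\]
\end{lem}
\begin{proof}
By conjugation we may assume $\IM\lambda\ge0$. Put $\psi(m)=\RE m+\IM m$ and
\[
\Omega=\Big\{m:\ -\tfrac\pi6\le\arg m\le\tfrac\pi2,\quad
\psi(m)\ge|\lambda|/\theta,\quad|m|^2\le\theta\psi(m)\Big\}.
\]
In this sector $|m|/3\le\psi(m)\le\sqrt2|m|$. So $\Omega$ is compact, and
$|m|\le\sqrt2\theta$ there. It contains $\theta/2$ if $\delta$ is small. We check that
the vector field points strictly inwards on each of the four parts of the boundary.

If $m=it$, then $t\ge|\lambda|/\theta$, and for small $\theta$
\[
\RE m'\ge t^2-C_0|\lambda|t-C_0|\lambda|^2>0 .
\]
If $m=te^{-i\pi/6}$, then again $t\ge|\lambda|/\theta$. Since
$\IM(e^{i\pi/6}\lambda)\ge0$,
\[
\IM(e^{i\pi/6}m')\ge t^2/2-C_0|\lambda|t-C_0|\lambda|^2>0 .
\]
If $\psi(m)=|\lambda|/\theta$, then $|m|\le3|\lambda|/\theta$. Hence
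$\psi(m')\ge|\lambda|(C_0^{-1}-O(\delta/\theta^2))>0$ for small $\delta$. The last
constraint reads $\psi(1/\bar m)\ge1/\theta$. In the case of equality
$|1/m|\le3/\theta$, and $(1/m)'=1-a/m-\lambda b/m^2=1+O(\delta/\theta^2)$.

Thus $\Omega$ is forward invariant. A subsequence of the solutions with $m(-j)=\theta/2$
converges to a solution $m_+:\RR\to\Omega$. The reflection $m(x)\mapsto-m(-x)$ preserves
the class of equations, so there is also a solution $m_-:\RR\to-\Omega$. The bounds follow
from $\psi(\rho)=\psi(m_+)+\psi(-m_-)$ and $\rho'=(a-m_+-m_-)\rho$.
\end{proof}

\section{Spectral stability: proof of Theorem \ref{T1}}

We divide $\cZ$ into the inner regime $|\zeta|\le r_0$, the outer regime
$r_0\le|\zeta|\le r_1$ and the outmost regime $|\zeta|\ge r_1$. The radii do not depend on
the profile. Sections \ref{souter} and \ref{sorigin} are written for all $d$.

\subsection{Inner regime}

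Let $\eta=0$. Consider matrix functions defined near the base point $(0,\omega^*)$,
holomorphic in $\lambda$ and smooth in $\omega$. Call such a function \emph{triangular} if
its lower left $n\times n$ block vanishes at $\lambda=0$. This property is preserved by
products, inverses, $\omega$-derivatives and Riesz projections, and $\bA$ has it. Solving
$\bA(P,Q)=\lambda(p,q)$ gives
\[
P=(G+\lambda A)^{-1}(q+\lambda B^{01}p),\qquad Q=\lambda Bp-(F-\lambda B^{10})P .
\]
So $K=\lambda\bA^{-1}$ is holomorphic at $\lambda=0$ and triangular, with
\begin{equation}\label{K}
K(0,\omega)(p,q)=(G^{-1}q,-FG^{-1}q).
\end{equation}

\begin{lem}\label{lblock}
There is an invertible triangular $T$ with
\begin{equation}\label{block}
T^{-1}\bA T=\diag\Big(D^u,\ D^s,\ \begin{pmatrix}a&b\\ \lambda&0\end{pmatrix},\
\lambda N^u,\ \lambda N^s\Big),
\end{equation}
where the $2\times2$ block occupies the positions $n$ and $n+1$, and:
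\begin{itemize}
\item[(i)] $D^u$ and $-D^s$ have spectrum in the open right half plane;
\item[(ii)] $a,b$ are real at $\lambda=0$, and $a=0$, $b=b^*$ at the base point;
\item[(iii)] there are smooth Hermitian matrices $S^u,S^s>0$, depending on
$(\lambda,\omega)$, with $\RE(S^u\lambda N^u)\ge0\ge\RE(S^s\lambda N^s)$ for small
$\lambda\in\HH$.
\end{itemize}
The size of $N^u$ is the number of negative speeds at $\omega^*$.
\end{lem}
\begin{proof}
Let $P^u,P^s$ be the Riesz projections of $\bA$ for the eigenvalues that have positive,
respectively negative, real part at the base point. Define $Q^u,Q^s$ in the same way for
$K$. These four projections commute. Since $\bA K=0$ at the base point, their mutual
products vanish there, and hence nearby. Both $P^u+P^s$ and $Q^u+Q^s$ have rank $n-1$.
So the complementary projection $P^0$ has rank $2$.

At the base point choose a real $\tilde r$ with $F\tilde r+Gr=b^*Br$, and put
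$e=(\tilde r,Gr)$. There $\bA e=b^*(r,0)$ and $Ke=(r,0)$, while $\bA$ and $K$ annihilate
$(r,0)$. So $e$ and $(r,0)$ span the range of $P^0$. Near the base point let $t_z=P^0e$
and write $\bA^2t_z=a\bA t_z+ct_z$. The $q$-rows of $\bA$ vanish at $\lambda=0$, so
$c=\lambda b$ with $b$ holomorphic. Applying $K/\lambda$ gives $\bA t_z=at_z+bKt_z$. This
proves (ii). In the basis $t_y=\bA t_z/b$, $t_z$ we obtain the $2\times2$ block of
\eqref{block}.

To get bases for the other four ranges, apply each projection to a basis of its range at
the base point. Let $T$ have these vectors as columns, in the order of \eqref{block}. At
$\lambda=0$ the first $n$ columns lie in $\CC^n\times\{0\}$, so $T$ is triangular. On the
ranges of $Q^u,Q^s$ we have $\bA=\lambda K^{-1}$. This gives \eqref{block} and (i).

For (iii), write $N^u=N_0+\lambda N_1+O(\lambda^2)$. Let
$X=X_0+\lambda X_1+O(\lambda^2)$ be the $p$-rows of the corresponding columns of $T$. By
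\eqref{K}, $X_0$ is injective and $N_0$ has the eigenvalues $-1/\mu$, where $\mu$ runs
through the negative non-principal speeds. The function $Xe^{\lambda N^ux}$ solves the
second-order equation with frozen coefficients. Comparing powers of $\lambda$ yields
\begin{align*}
GX_0+FX_0N_0&=0,\\
GX_1+FX_1N_0+FX_0N_1&=BX_0N_0^2+\cC X_0N_0-AX_0 .
\end{align*}
Put $H(\omega)=X_0^*\Sigma GX_0>0$. The first identity shows that
$HN_0^{-1}=-X_0^*\Sigma FX_0$ is Hermitian. Hence $HN_0$ is Hermitian and positive
definite. Let $N_0w=-w/\mu$ at $\omega^*$, with $w\neq0$. Apply the second identity to
$w$ and multiply by $(X_0w)^*\Sigma$. The terms with $X_1$ cancel, and
\[
w^*HN_1w=\mu^{-3}(X_0w)^*\Sigma B_\mu X_0w .
\]
By H1 this has negative real part. Lemma \ref{lcomp} gives a Hermitian $L$ with
$\RE(iLN_0-HN_1)>0$ at $\omega^*$, and hence nearby. For $\lambda=\sigma+i\tau$ set
$S^u=H+\tau L$. Then
\[
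\RE(S^u\lambda N^u)=\sigma HN_0+\tau^2\RE(iLN_0-HN_1)+O(\sigma|\lambda|+|\lambda|^3),
\]
which is non-negative for small $\lambda\in\HH$. The same argument applies to $-N^s$.
\end{proof}

\begin{prop}\label{pinner}
Let $d=1$. There are $r_0,\eps_0>0$ such that $\cE(\lambda)\ne0$ for all $\eps_0$-small
profiles and all $\lambda\in\HH$ with $0<|\lambda|\le r_0$.
\end{prop}
\begin{proof}
Let $Y$ solve \eqref{ev} and decay at both ends. Put $Y=T(\lambda,\omega(x))Z$ and
$Z=(w^u,w^s,y,z,k^u,k^s)$. Then $Z$ solves the system with matrix \eqref{block} plus an
error of the form
\[
T^{-1}(\mathbb ET-T')=\begin{pmatrix}E_{11}&E_{12}\\ \lambda E_{21}&E_{22}\end{pmatrix},
\qquad|E_{jk}|\le C|\phi'| .
\]
By (i) there are constant Hermitian forms in which $D^u-c$ is expanding and $D^s+c$ is
contracting near the base point, for some $c>0$. Fix a small $\theta<c/5$. If $r_0$ and
$\eps_0$ are small, Lemma \ref{lric} applies to $a(\lambda,\omega(x))$ and
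$b(\lambda,\omega(x))$.

Multiply the first $n$ components of $Z$ by $\lambda/\rho$. The error becomes
\[
\begin{pmatrix}E_{11}&(\lambda/\rho)E_{12}\\ \rho E_{21}&E_{22}\end{pmatrix}=O(|\phi'|),
\]
because $|\lambda|\le|\rho|\le1$. The blocks $D^u,D^s$ change by $-\rho'/\rho$, so they
remain expanding and contracting. Next define $z_\pm$ by
\[
\begin{pmatrix}\lambda y/\rho\\ z\end{pmatrix}
=\begin{pmatrix}m_+/\rho&m_-/\rho\\1&1\end{pmatrix}
\begin{pmatrix}z_+\\ z_-\end{pmatrix}.
\]
This matrix is bounded and has determinant $1$. By the Riccati equation, it turns
$y'=ay+bz$, $z'=\lambda y$ into $z_\pm'=m_\pm z_\pm$.

Let $\mathcal V^u$ be the sum of the quadratic form of the rescaled $w^u$, of $|z_+|^2$
and of $(k^u)^*S^uk^u$. Define $\mathcal V^s$ likewise from $w^s,z_-,k^s$, and put
$\mathcal V=\mathcal V^u+\mathcal V^s$. The $x$-derivatives of $S^u,S^s$ are
$O(|\phi'|)$. Therefore
\[
(\mathcal V^u)'\ge-C|\phi'|\mathcal V,\qquad(\mathcal V^s)'\le C|\phi'|\mathcal V,
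\]
with $C$ independent of $\lambda$ and $\phi$. Also $\mathcal V\to0$ at $\pm\infty$.
Integrating from $+\infty$ and from $-\infty$, respectively, gives
\[
\sup\mathcal V\le C\int|\phi'|\,dx\,\sup\mathcal V .
\]
By Lemma \ref{lprofile}, $Y=0$ if $\eps_0$ is small.
\end{proof}

\subsection{Outer and outmost regimes}\label{souter}

\begin{prop}\label{pouter}
Let $d\ge1$. For each $r_0>0$ there is $\eps_0>0$ such that $\cE(\zeta)\ne0$ for all
$\eps_0$-small profiles and all $\zeta\in\cZ$ with $|\zeta|\ge r_0$.
\end{prop}
\begin{proof}
Let $Y=(p,q)\ne0$ decay at both ends; the decay is then exponential. We first bound
$|\zeta|$ by a symmetrizer argument of the kind used in \cite{S24,SZ25}.

Let $D=(-i\partial_x,\eta)$. Let $\Lambda(\xi)$ be smooth and positive, and equal to
$|\xi|$ for $|\xi|\ge1$. Put $U=(\lambda p,i\Lambda(D)p)$. As in \eqref{first},
\begin{equation}\label{Ueq}
\big\|\big(\lambda+i\cM_1(x,D)+\cL_0(x,D)\big)U\big\|\le C\eps\|U\|
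\end{equation}
in $L^2(\RR)$. Here $\cM_1,\cL_0$ are symbols of orders $1$ and $0$, equal to $|\xi|\cM$
and $\cL$ at $\omega(x)$ for $|\xi|\ge1$. The right-hand side accounts for the terms
containing derivatives of $\phi$.

By H2, Lemma \ref{lcomp} and a partition of unity, there is a smooth Hermitian
$L(\hat\xi)$ with $\RE(\cS\cL+iL\cM)>0$ near $\omega^*$. Extend $\cS+|\xi|^{-1}L$
smoothly to $|\xi|\le1$. Let $\mathcal T$ be the self-adjoint part of its quantization,
plus $C\Lambda(D)^{-2}$. All symbol estimates are uniform in $\eta$ and $\phi$, and
$x$-derivatives gain a factor $\eps$ by Lemma \ref{lprofile}. We use the standard
symbolic calculus and G\aa rding's inequality \cite{T91}.

For large $C$ we have $\mathcal T\ge0$. Since $\cS\cM$ is Hermitian, the self-adjoint
part of $\mathcal T(i\cM_1+\cL_0)$ has order zero, with principal symbol
$\RE(\cS\cL+iL\cM)+O(\eps)$. Pairing the expression in \eqref{Ueq} with $\mathcal TU$ and
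using $\RE\lambda\ge0$ gives
\[
c\|U\|^2\le C\eps\|U\|^2+C\|\Lambda(D)^{-1/2}U\|^2 .
\]
For small $\eps$, interpolation yields $\|U\|\le C\|\Lambda(D)^{-1}U\|$. On the other
hand $(|\lambda|+|\eta|)\|\Lambda(D)^{-1}U\|\le C\|U\|$, by \eqref{Ueq}. So
$|\zeta|\le r_1$, with $r_1$ independent of $\phi$.

On the compact set $r_0\le|\zeta|\le r_1$ the matrix $\bA(\zeta,\omega^*)$ is hyperbolic.
By Lyapunov's theorem there are Hermitian, possibly indefinite, matrices $S$ with
$\RE(S\bA)>0$, and finitely many of them suffice. For small $\eps$ we get
$(Y^*SY)'\ge c|Y|^2$. This is incompatible with decay at both ends.
\end{proof}

\begin{rem}
H2 enters only through large frequencies, here and in Lemma \ref{lsplit}. Suppose instead
that $B^{0\beta}=B^{\alpha0}=0$ and that $G^{-1}B(\hat\xi)$ has spectrum in the open right
half plane. Then $|(\lambda G+B(\xi))^{-1}|\le C(|\lambda|+|\xi|^2)^{-1}$ at $\omega^*$
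for $\lambda\in\HH$. All other terms are of lower order or have coefficients $O(\eps)$,
so Plancherel's theorem excludes large frequencies. Theorems \ref{T1} and \ref{T2}
therefore also hold for strictly parabolic systems satisfying the remaining assumptions.
\end{rem}

\subsection{The origin}\label{sorigin}

The following expansion adapts those of \cite{GZ98,ZS99}. Brackets denote jumps from
$v^-$ to $v^+$.

\begin{lem}\label{lorigin}
Let $\phi$ be a profile of any size along which $B$ is invertible. Suppose that H3 holds
at $\omega^\pm$ and that the splitting on $\cZ$ is consistent. Suppose also that the
speeds at $\omega^\pm$ are real and non-zero, and that exactly $n-1$ of them are
outgoing, that is, negative at $\omega^-$ or positive at $\omega^+$. Then, for bases
uniformly equivalent to orthonormal ones,
\begin{equation}\label{origin}
\begin{gathered}
\cE(\zeta)=\gamma_0\det\big(\cQ^-(\zeta),\cQ^+(\zeta),J(\zeta)\big)+O(|\zeta|^2),\\
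J(\zeta)=\lambda[f^0]+i\sum_{j\ge2}\eta_j[f^j].
\end{gathered}
\end{equation}
Here $\cQ^-$ and $\cQ^+$ are bases of the $q$-projections of the unstable subspace of
$\bA(\zeta,\omega^-)$ and of the stable subspace of $\bA(\zeta,\omega^+)$, each
restricted to the eigenvalues near $0$. The constant $\gamma_0$ is non-zero if
$(\phi',0)$ spans the decaying solutions at $\zeta=0$.

For $d=1$ the bundles extend holomorphically to $\lambda=0$, and $\cQ^\pm(0)$ span the
outgoing spectral subspaces of $FG^{-1}(\omega^\pm)$.
\end{lem}
\begin{proof}
The matrices $B^{-1}F(\omega^\pm)$ are hyperbolic, so $\phi$ converges exponentially.
Thus $\bA(0,\omega^\pm)$ has $n$ non-imaginary, \emph{fast} eigenvalues and the
$n$-dimensional kernel $\{(p,-Fp)\}$, which gives rise to the \emph{slow} eigenvalues.
For $\eta=0$ we have $\bA=\lambda K^{-1}$. By \eqref{K} and hyperbolicity, the slow
unstable and stable subspaces are spectral subspaces of $K$, belonging to the negative
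and positive speeds respectively. They are therefore holomorphic at $\lambda=0$. By
continuation in $\cZ$, $\cQ^-$ and $\cQ^+$ together have $n-1$ columns also for
$\eta\neq0$.

By the conjugation lemma (see \cite[Section 2]{PZ04}) there are invertible matrices
$W^\pm(\zeta,x)=I+O(e^{-c|x|})$ on $\pm x\ge0$, analytic in $\zeta$ near $0$, that carry
the limiting systems into \eqref{ev}. They give bases of $\mathcal H^\pm$ consisting, in
total, of $n-1$ slow and $n+1$ fast solutions. The fast solutions are analytic in $\zeta$
and decay exponentially, uniformly near $\zeta=0$. At $\zeta=0$ the component $q$ is
constant. Hence at $x=0$ the fast solutions have $q=O(|\zeta|)$, and the slow ones have
$q=\cQ^\pm+O(|\zeta|)$.

On each side choose one fast solution $(p^\pm,q^\pm)$ equal to $(\phi',0)$ at $\zeta=0$.
For $\zeta=0$ and $p=\phi'$ we have $\Psi^\alpha=(f^\alpha(\phi)-B^{\alpha1}\phi')'$.
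Integrating the equation for $q^\pm$ from $\pm\infty$ therefore gives
\[
q^-(0)-q^+(0)=J(\zeta)+O(|\zeta|^2).
\]
Replace one of these two columns by their difference, which is $O(|\zeta|)$. To leading
order the determinant is then block triangular, and \eqref{origin} follows. Up to sign,
$\gamma_0$ is the determinant of the $p$-components of the other $n$ fast solutions at
$\zeta=0$. It vanishes only if there is a second independent decaying solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Propositions \ref{pinner} and \ref{pouter} give E1. For a small Lax profile, Lemma
\ref{lprofile} gives $\gamma_0\ne0$ and $[f^0]=[u_0](Gr+O(\eps))$ with $[u_0]\ne0$. The
vector $Gr$ spans the kernel of $FG^{-1}(\omega^*)$. The spans of $\cQ^-(0)$ and
$\cQ^+(0)$ are $O(\eps)$-close to the negative and positive spectral subspaces of this
matrix. So $\cE'(0)\ne0$ by \eqref{origin}.
\end{proof}

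\section{Several space dimensions: proof of Theorem \ref{T2}}

By Proposition \ref{pouter} only small $\zeta$ need to be considered.

\subsection{Reduction and scaling}

Translate $x$ so that the principal speed vanishes at $\omega^0=\omega(0)$. In this
section $G,F,B,Df^j$, the null vectors $l,r$ with $lGr=1$, and $b=(lBr)^{-1}$ are
evaluated at $\omega^0$. Let $\kappa$ be comparable to $|v^+-v^-|$; its exact value is
fixed below. By Lemma \ref{lprofile}, $|\omega(x)-\omega^0|+|\phi'|\le C\kappa$.

Define the matrix $R$ by $FRq+q=b(lq)Br$ and $lBR=0$. The centre space of
$\bA(0,\omega^0)$ is $\{(ur+Rq,q)\}$, with $u=b\,lBp$. By Lemma \ref{lgraph}, all bounded
solutions of \eqref{ev} lie in an invariant bundle
\[
p=ur+Rq+O(\kappa+|\zeta|)(|u|+|q|).
\]
On it $p'=b(lq)r+O(\kappa+|\zeta|)(|u|+|q|)$. Inserting this into \eqref{ev} gives the
linear system
\begin{align}
u'&=a(x)u+b\,lq+O(\kappa+|\zeta|)|q|+O(\kappa^2+|\zeta|+|\phi'|)|u|,\label{ru}\\
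q'&=\mathcal G(ur+Rq)+|\zeta|\,O\big(|lq|+(\kappa+|\zeta|)(|u|+|q|)\big),\label{rq}
\end{align}
where $a(x)=b\,lD^2f(\phi(x)-\phi(0),r)$ and
$\mathcal G=\lambda G+i\sum_{j\ge2}\eta_jDf^j$.

Apply \eqref{ru} to $(\phi',0)$, for which $u=u_0'$ with $u_0=b\,lB(\phi-\phi(0))$. First,
$u_0''=O(\kappa)u_0'$ gives $|\phi'|\le C\kappa^2$. Next, $a=a_0+O(\kappa^2)$ with
$a_0=b\,(D_v\mu\,r)u_0$, and the factor in front of $u_0$ is non-zero by H5. Hence
$da_0'/da_0=a_0+O(\kappa^2)$. As $a_0'$ vanishes at both end values $a_0^\pm$, integration
gives $a_0^++a_0^-=O(\kappa^2)$ and
\[
a_0'=\tfrac12(a_0-a_0^-)(a_0-a_0^+)(1+O(\kappa)).
\]
We now fix $\kappa=a_0^-/2$. Then, uniformly on $\RR$,
\begin{equation}\label{tanh}
a(x)=-2\kappa\tanh\kappa x+o(\kappa),\qquad
|\phi-v^\pm|+|\phi'|\le C\kappa e^{\mp\kappa x}.
\end{equation}

Put $c_j=lDf^jr$ and $\lambda_0=\lambda+i\sum c_j\eta_j\in\HH$. For a small scale
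$\delta\ge\kappa$ define
\[
\varrho=\frac{|\lambda_0|}{\delta^2}+\frac{|\eta|}{\delta^{3/2}},\qquad
\hat\lambda=\frac{\lambda_0}{\varrho\delta^2},\qquad
\hat\eta=\frac{\eta}{\varrho\delta^{3/2}},\qquad
\tilde F=\sum_{j\ge2}\hat\eta_j(Df^j-c_jG).
\]
Then $|\hat\lambda|+|\hat\eta|=1$, $l\tilde Fr=0$,
$\mathcal G=\varrho\delta^2\hat\lambda G+i\varrho\delta^{3/2}\tilde F$ and
$|\zeta|\le C\varrho\delta^{3/2}$. Set
\[
X=\delta x,\qquad q=\varrho\delta z\,Gr+\varrho\delta^{1/2}h\quad(lh=0),\qquad Z=(u,z,h).
\]
For bounded $\varrho$, equations \eqref{ru} and \eqref{rq} become $\dot Z=M(X)Z$ with
\begin{equation}\label{M}
M=\begin{pmatrix}a/\delta&\varrho b&0\\ \hat\lambda&0&\varrho\beta\\ \gamma&0&0\end{pmatrix}
+O(\delta^{1/2})\diag(1,\varrho,\varrho I),
\end{equation}
where $\beta=il\tilde FR$ and $\gamma=i\tilde Fr$. We note three facts.

First, the principal eigenvalue of $F+t\tilde F$ with respect to $G$ is
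$t^2l\tilde FR\tilde Fr+O(t^3)$. So H5 gives
\[
\beta\gamma=-\tfrac12D^2_\eta\mu(\hat\eta,\hat\eta)\ge c|\hat\eta|^2 .
\]

Second, the limits $M^\pm=M(\pm\infty)$ are hyperbolic, and each has exactly one unstable
eigenvalue. Indeed, by Lemma \ref{lsplit} this number is constant for small
$\zeta\in\cZ$. For $\eta=0$ and $\lambda>0$ it can be read off from \eqref{block}, where
the block $N^u$ is absent by H5.

Third, if $\delta=\kappa$, then
\begin{equation}\label{tail}
|M(X)-M^\pm|\le Ce^{-|X|}\qquad(\pm X\ge0).
\end{equation}
For, by \eqref{tanh} and Lemma \ref{lgraph}, the coefficients of \eqref{ru} and
\eqref{rq} differ from their limits by $O(\kappa e^{-\kappa|x|})$ and
$O(|\zeta|\kappa e^{-\kappa|x|})$ respectively.

\subsection{The limiting problem}

Drop the error in \eqref{M} and write $\bar a$ for the upper left entry. The
characteristic polynomial is $\nu^{n-2}P_{\bar a}(\nu)$, where
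\[
P_{\bar a}(\nu)=\nu^3-\bar a\nu^2-\varrho b\hat\lambda\nu-\varrho^2b\beta\gamma .
\]

\begin{lem}\label{llimit}
Let $\varrho>0$. For real $\bar a$, exactly one root of $P_{\bar a}$, counted with
multiplicity, has positive real part. Let $\nu_1^-$ and $\nu_1^+$ be this root for
$\bar a=2$ and $\bar a=-2$. For $\bar a=-2\tanh X$, a non-zero solution of the limiting
system that is $O(|e^{\nu_1^-X}|)$ at $-\infty$ is not $o(|e^{\nu_1^+X}|)$ at $+\infty$.
\end{lem}
\begin{proof}
A root $\nu=i\xi\ne0$ would give $\varrho b\RE\hat\lambda=-\xi^2<0$. If $\beta\gamma>0$,
deform to $\bar a=\hat\lambda=0$ and count. If $\beta\gamma=0$, divide by $\nu$ and deform
to $\bar a=0$, $\hat\lambda=1$. This proves the first claim.

Let $V$ be the second antiderivative of $u$, taken from $-\infty$. Then $h=\gamma\dot V$
and $z=\hat\lambda\dot V+\varrho\beta\gamma V$. The equation for $u$ becomes
\[
P_2(\partial_X)V+e^{2X}P_{-2}(\partial_X)V=0 .
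\]
Let $\nu_k^-$ and $\nu_k^+$, $k=1,2,3$, be the roots of $P_2$ and $P_{-2}$. Solving by a
power series in $e^{2X}$ shows that, up to a non-zero factor,
\begin{gather*}
V=e^{\nu_1^-X}\,{}_3F_2(a_1,a_2,a_3;b_2,b_3;-e^{2X}),\\
a_k=\tfrac12(\nu_1^--\nu_k^+),\qquad b_k=1+\tfrac12(\nu_1^--\nu_k^-).
\end{gather*}
We have $\RE a_1<\RE a_2,\RE a_3$. The leading term of the classical connection formula
\cite[16.8.8]{DLMF}, which extends by continuity to integer differences of the $a_k$,
gives
\[
\lim_{X\to+\infty}e^{-\nu_1^+X}V
=\prod_{k=2,3}\frac{\Gamma(b_k)\,\Gamma(a_k-a_1)}{\Gamma(a_k)\,\Gamma(b_k-a_1)} .
\]
Each argument has positive real part, because $\RE\nu_1^\pm>0\ge\RE\nu_k^\pm$ for
$k=2,3$. So the limit is not zero. If $u$ were $o(|e^{\nu_1^+X}|)$, the same would hold
for $V$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of E1]
Suppose that there are $\eps_j$-small Lax profiles, $\eps_j\to0$, and zeros
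$\zeta_j\in\cZ$ of their Evans functions. Then $\zeta_j\to0$ by Proposition \ref{pouter},
and the reduced system has a non-zero solution $Z_j$ decaying at both ends. We pass to
subsequences freely.

\emph{Case 1: $|\lambda_0|\kappa^{-2}+|\eta|\kappa^{-3/2}\to\infty$.} Choose $\delta$ so
that $\varrho=1$. Then $\delta\to0$ and $\kappa/\delta\to0$. So $M_j$ converges uniformly
to the constant matrix with $\bar a=0$. By Lemma \ref{llimit}, this matrix has a simple
eigenvalue with positive real part, and all its other eigenvalues have real part $\le0$.
For large $j$, a cone around the corresponding eigenvector is forward invariant, and
solutions in it grow exponentially. The direction of $Z_j$ tends at $-\infty$ to the
unstable eigenvector of $M_j^-$, which lies inside the cone. So $Z_j$ is unbounded, a
contradiction.

\emph{Case 2: for $\delta=\kappa$ we have $\varrho\to\varrho_\infty<\infty$.} Then $M_j$
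converges uniformly to the limiting matrix $M_\infty$ with $\bar a=-2\tanh X$. The matrix
$M_\infty^-$ has a simple dominant eigenvalue $\nu_1^-$, equal to $2$ if
$\varrho_\infty=0$, and its other eigenvalues have real part $\le0$. By \eqref{tail} and
the Volterra equation on $(-\infty,0]$, the suitably normalized $Z_j$ converge locally
uniformly to a solution $Z_\infty\ne0$ that is $O(|e^{\nu_1^-X}|)$ at $-\infty$.

Let $\nu_j$ be the unstable eigenvalue of $M_j^+$, and $\ell_j$ a unit left eigenvector.
We may assume $\nu_j\to\nu_\infty$ and $\ell_j\to\ell=(\ell_u,\ell_z,\ell_h)$. Since $Z_j$
is bounded,
\[
0=\lim_{X\to\infty}e^{-\nu_jX}\ell_jZ_j(X)
=\ell_jZ_j(0)+\int_0^\infty e^{-\nu_jX}\ell_j(M_j-M_j^+)Z_j\,dX .
\]
No eigenvalue of $M_j^+$ has real part above $\RE\nu_j$. So \eqref{tail} and Gronwall's
inequality give $|e^{-\nu_jX}Z_j|\le Ce^{X/2}$ for $X\ge0$, uniformly in $j$. By dominated
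convergence,
\begin{equation}\label{zero}
\lim_{X\to\infty}e^{-\nu_\infty X}\ell Z_\infty(X)=0 .
\end{equation}
If $\varrho_\infty>0$, then $\nu_\infty=\nu_1^+$ is simple and dominant. Hence
\eqref{zero} implies $Z_\infty=o(|e^{\nu_1^+X}|)$, contrary to Lemma \ref{llimit}.

It remains to treat $\varrho_\infty=0$. Dividing the last $n$ columns by $\varrho$, we see
from \eqref{M} that $\varrho^{-n}\det(M^+-\varrho\hat\nu)$ converges to
\begin{equation}\label{poly}
\pm\hat\nu^{\,n-2}\big(2\hat\nu^2-b\hat\lambda\hat\nu-b\beta\gamma\big),
\end{equation}
uniformly in $(\hat\lambda,\hat\eta)$ and for bounded $\hat\nu$. So one eigenvalue of
$M^+$ is near $-2$, and the others are $\varrho$ times numbers near the roots of
\eqref{poly}.

Rotate $\hat\lambda$ within $\HH$ to $|\hat\lambda|$, keeping all other parameters fixed.
Along this path the number of non-zero roots of \eqref{poly} is constant, so these roots
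stay away from zero. At the end of the path one of them is positive. The unique unstable
eigenvalue of $M^+$ moves continuously along the path. Therefore
$\nu_j/\varrho_j\to\hat\nu\ne0$.

In the limit the equations for the left eigenvector, again with the last $n$ columns
divided by $\varrho$, read
\[
\ell_z\hat\lambda+\ell_h\gamma=2\ell_u,\qquad b\ell_u=\hat\nu\ell_z,\qquad
\ell_z\beta=\hat\nu\ell_h .
\]
If $\ell_u$ vanished, so would $\ell$. Hence
\begin{equation}\label{lop}
\ell_z\hat\lambda+\ell_h\gamma\ne0 .
\end{equation}
For $\varrho_\infty=0$ we have $\nu_\infty=0$ and, up to a factor,
$Z_\infty=(\dot W,\hat\lambda W,\gamma W)$ with $W=1+\tanh X$. So \eqref{lop} contradicts
\eqref{zero}.
\end{proof}

\begin{proof}[Proof of E2]
Take $\delta=\kappa$. The derivation of \eqref{lop} did not use $Z_j$. By compactness it
shows that $|\ell_z\hat\lambda+\ell_h\gamma|\ge c>0$ for the unit unstable left
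eigenvector $\ell$ of $M^+$, whenever $\eps$ and $\varrho$ are small. By \eqref{M}, the
slow stable subspace of $M^+$ satisfies $|u|\le C\varrho|(z,h)|$, and it is annihilated by
$\ell$. So, in the coordinates $(z,h)$, the vector $(\hat\lambda,\gamma)$ has distance at
least $c/2$ from the span of $\cQ^+$.

We have $J(\zeta)=[u_0](\mathcal Gr+O(\kappa|\zeta|))$. In the same coordinates this
vector equals $[u_0]\kappa\big((\hat\lambda,\gamma)+O(\kappa^{1/2})\big)$. For a fixed
profile, $q$ is obtained from $(z,h)$ by $\varrho$ times a fixed invertible map, and
$\varrho\ge c|\zeta|$. Hence $J(\zeta)$ has distance at least $c_\phi|\zeta|$ from the
span of $\cQ^+$. By H5, $\cQ^-$ is empty, and $\gamma_0\neq0$ by Lemma \ref{lprofile}.
Now \eqref{origin} gives E2.
\end{proof}

\section{Unstable profiles: proof of Theorem \ref{T3}}

Take \eqref{model} with $B=I$, $g=g_0v$ and $f=\nabla V$. Then A1 holds, and A4 holds
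wherever $g_0>|Df|$. For a standing profile the eigenvalue problem is
\begin{equation}\label{evex}
(\lambda^2+g_0\lambda)p+(Fp)'=p'',\qquad F=D^2V(\phi).
\end{equation}

\begin{proof}[Proof of \textup{(a)}]
We first find one unstable profile, by a parity argument as in \cite{GZ98}. Let
$\vartheta\in[\pi/4,3\pi/4]$. Near the arc $\{e^{i\theta}:|\theta|\le\vartheta\}$ in
$\RR^2=\CC$, with $\theta=\arg v$, put
\[
V=\tfrac32(|v|-1)^2+\vartheta\theta-\theta^3/(3\vartheta).
\]
Then $\phi=\exp(i\vartheta\tanh x)$ is a standing profile. In the polar frame,
$F=\diag(3,2)$ at $v^-$ and $F=\diag(3,-2)$ at $v^+$, so $\phi$ is a Lax profile. Fix
$g_0$ so large that A4 holds along all these profiles.

By Lemma \ref{lmodel}, Lemma \ref{lorigin} applies. We have $\gamma_0\ne0$, because at
$\lambda=0$ only the multiples of $(\phi',0)$ decay at $+\infty$. Moreover $\cQ^-$ is
empty, $\cQ^+(0)=(\cos\vartheta,\sin\vartheta)$ and $[v]=(0,2\sin\vartheta)$. Thus
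\[
\cE'(0)=g_0\gamma_0\sin2\vartheta .
\]
Testing \eqref{evex} with $p$ shows that there is no eigenvalue
$\lambda\ge\lambda_1:=\sup_{\vartheta,x}|F|$. Choose the bases in Lemma \ref{lorigin} real
and continuous in $\vartheta$, and extend them continuously to the rectangle
$[\pi/4,3\pi/4]\times[0,\lambda_1]$. Then $\gamma_0$ and $\cE(\lambda_1)$ each have a
fixed sign, whereas $\cE'(0)$ has opposite signs for $\vartheta=\pi/4$ and
$\vartheta=3\pi/4$. For one of these two values, $\cE$ therefore vanishes in
$(0,\lambda_1)$. We obtain a decaying $p\ne0$ and a number $\Lambda_0>0$ with
$\Lambda_0p+(Fp)'=p''$.

Fix this $\vartheta$, and extend $V$ from a neighbourhood of the arc to a smooth function
supported in $|v|<2$. Put $v_j=(2^{-j},0)$, $\eps_j=2^{-j-3}$, $\delta_j=2^{-j^2}$ and
\[
\tilde V(v)=\sum_{j\ge1}\delta_j\eps_j^2\,V\big((v-v_j)/\eps_j\big).
\]
The supports of the terms are disjoint, and $\tilde V$ is smooth and flat at $0$. For
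$f=\nabla\tilde V$ and $g=v$, A1 and A4 hold at $0$, where $0$ is a double speed. The
functions $v_j+\eps_j\phi(\delta_jx)$ are Lax profiles converging uniformly to $0$. For
the $j$-th of them, $p(\delta_jx)$ solves \eqref{evex} with the positive root of
$\lambda^2+\lambda=\delta_j^2\Lambda_0$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
We use a system of the type studied in \cite{BFZ15}, where the idea is attributed to
Bianchini and where unstable shocks of symmetric parabolic systems are exhibited. We
choose it so that an eigenfunction is explicit. For $v=(u,w)\in\RR\times\CC$ let
\[
V=u-\frac{u^3}3+\frac12\RE\big(\overline{\alpha(u)}\,w^2\big),\qquad
\alpha(u)=\frac{2u^2-5+i(6u^3-9u)}{-u+i(2u^2-1)} .
\]
Then $\phi=(\tanh x,0)$ is a standing profile. Along it $F$ acts by
$(p_1,p_2)\mapsto(-2up_1,\alpha\bar p_2)$ and has the eigenvalues $-2u$ and $\pm|\alpha|$.
For $|u|\le1$ we have $|\alpha|\ge3/\sqrt2>2$. So the speeds are distinct, the middle one
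is genuinely nonlinear, and $\phi$ is a Lax profile. For large $g_0$, A1--A4 hold in a
convex neighbourhood of the segment $[-1,1]\times\{0\}$.

Let $W=(1+iu)/\cosh x$ with $u=\tanh x$. Then
\[
W'=\frac{-u+i(1-2u^2)}{\cosh x},\qquad W''=\frac{2u^2-1+i(6u^3-5u)}{\cosh x},
\]
so that $4W+\alpha\overline{W'}=W''$. Hence $p=(0,W')$ solves \eqref{evex} with the
positive root of $\lambda^2+g_0\lambda=4$.
\end{proof}

\end{document}
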